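# Grundy Coloring Pays the Full Price of Treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belmonte, Kim, Lampis, Mitsou and Otachi proved that Grundy Coloring is FPT for pathwidth but W[1]-hard for treewidth. We determine its exact class: parameterized by treewidth, the problem is XALP-complete, even on planar bipartite graphs. In particular, it is W[$i$]-hard for every $i$.

We also determine the leading constant in the exponent of its running time. There is a constant $0.569<\gamma<0.694$, defined by an extremal problem, such that the Grundy number of a graph of treewidth $w$ can be computed in time $n^{(\gamma+o(1))w^2}$. Any smaller constant would give a $(2-\delta)^N$-time satisfiability algorithm for polynomial-size Boolean formulas on $N$ variables. None of our lower bounds uses the ETH.

**Keywords.** Treewidth, Pathwidth, Grundy Coloring, XALP

## 1. Introduction

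Few natural problems are known to be harder for treewidth than for pathwidth. Belmonte et al. [2] gave the first example, Grundy Coloring, which is FPT for pathwidth and W[1]-hard for treewidth. Their theorem leaves open how large this jump is. We measure it, first by a complexity class and then by a running time.

**Beyond W[1]-hardness.** The class XALP of Bodlaender et al. [5] captures XP dynamic programming over tree decompositions. It consists of the problems that a non-deterministic machine with an auxiliary stack solves in time $f(t)n^{O(1)}$ and work space $f(t)\log n$, where $t$ is the parameter. XALP-hardness implies hardness for XNLP and for every level of the W-hierarchy. Under a conjecture of Pilipczuk and Wrochna [14], it also excludes algorithms with XP time and FPT space. A typical XALP-complete problem, such as List Coloring, is still XNLP-complete for pathwidth. Grundy Coloring turns out to go directly from FPT to XALP-complete.

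**Grundy Coloring.** The Grundy number $\Gamma(G)$ is the largest number of colors that First-Fit uses over all vertex orderings of $G$. The problem asks whether $\Gamma(G)\ge k$. For treewidth $w$, Telle and Proskurowski [15] solve it in time $2^{O(w\Gamma)}n^{O(1)}=n^{O(w^2)}$. The bound $\Gamma=O(\mathrm{pw})$ of [8] turns this into $2^{O(\mathrm{pw}^2)}n^{O(1)}$.

The reduction of [2] excludes only time $n^{o(\sqrt w)}$ under the ETH, and its authors asked whether the two algorithms are optimal. Refutations of the ETH have since been announced (see [10, 12]), so an answer must rest on other assumptions.

**Our results.**

1. Grundy Coloring parameterized by treewidth is XALP-complete, even on planar bipartite graphs (Theorem 4.4). This classifies the problem on all minor-closed classes: a class that omits a planar graph has bounded treewidth, and there the problem is polynomial.
2. An $f(w)n^{o(w^2)}$ algorithm exists if and only if Binary CSP of treewidth $t$ can be solved in time $f(t)n^{o(t)}$ (Corollary 4.5).
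3. The optimal running time is $n^{(\gamma+o(1))w^2}$ (Theorem 5.3). Even on planar bipartite graphs, the dependence on $w$ and $\Gamma$ cannot be reduced to $2^{(1-\varepsilon)w\Gamma}$, nor the dependence on pathwidth to $2^{o(\mathrm{pw}^2)}$.

The first two results are unconditional. The lower bounds in the third assume the primal pathwidth SETH of Lampis [11] for formulas whose length is polynomial in their width (Hypothesis 5.1).

**Other related work.** Bonnet et al. [6] used binomial trees in lower bounds for this problem. Our supports come from [2], as does the idea of enforcing target colors by planting vertices in a large tree. The new ingredient is a simulation of CNF formulas in which a vertex checks one clause per color, and which preserves planarity and every treewidth bound of at least three. The grid of Section 5, whose rows change only monotonically, follows the pattern of Lokshtanov, Marx and Saurabh [13].

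## 2. Definitions and Preliminaries

We write $[i]=\{1,\dots,i\}$, and logarithms have base two. A problem parameterized by treewidth comes with a tree decomposition, whose width is the parameter. Completeness refers to parameterized reductions using space $f(t)+O(\log n)$.

In Binary CSP, we must give each variable a value from its domain, subject to explicitly listed constraints on pairs of variables. Parameterized by the treewidth of the constraint graph, this problem is XALP-complete [5].

**Definition 2.1.** A *witness* of $G$ is a proper coloring of an induced subgraph by positive integers, in which every vertex of color $i$ has a neighbor of each color in $[i-1]$.

The largest color in any witness is $\Gamma(G)$, since First-Fit can process the colored vertices first, in order of color. Deleting a color class from a witness and decreasing all larger colors by one gives a witness. Hence $\Gamma(G)-1\le\Gamma(G-v)\le\Gamma(G)$.

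**Definition 2.2.** A *support family* is a sequence of rooted graphs $F_1,F_2,\dots$ such that $\Gamma(F_j)=j$ and some witness of $F_j$ gives its root color $j$. To *add support $j$* to a vertex $x$, we join $x$ to the root of a new copy of $F_j$.

The binomial trees form a support family [2]. Here $T_j$ consists of a root with supports $T_1,\dots,T_{j-1}$, and it has $2^{j-1}$ vertices.

**Lemma 2.3.** *Let $x$ have support $j$, and let $c$ be a witness of the whole graph. All colors in this support are at most $j+1$. Those smaller than $c(x)$ are at most $j$.*

*Proof.* If color $i$ occurs in the support, then so does every color of $[i]\setminus\{c(x)\}$. Delete the color class of $x$, if there is one. The result restricts to a witness of $F_j$, so $|[i]\setminus\{c(x)\}|\le j$. ∎

For $w\ge1$, define
$$\gamma_w=\limsup_{n\to\infty}\ \frac{\max\{\Gamma(G): |V(G)|=n,\ \mathrm{tw}(G)\le w\}}{\log n}.$$
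The counting argument and the outerplanar example in the next proof are essentially known [1, 7].

**Lemma 2.4.** *We have $\Gamma=O(w\log n)$ for treewidth $w$, and $\Gamma=O(\log n)$ for planar graphs. The limit $\gamma=\lim_{w\to\infty}\gamma_w/w$ exists, and*
$$0.569<\frac1{3\log(3/2)}\le\gamma\le\ln2<0.694 .$$

*Proof.* Suppose that every subgraph of $G$ has at most $w$ times as many edges as vertices. This holds for treewidth $w$, and with $w=3$ for planar graphs. In a witness with $k\ge2$ colors, let $n_i$ count the vertices of color at least $i$, and put $Z_i=\sum_{j\ge i}n_j$. These $n_i$ vertices span at least $Z_{i+1}$ edges. Thus $wn_i\ge Z_{i+1}$ and $Z_i\ge(1+1/w)Z_{i+1}$, so
$$wn\ge Z_2\ge(1+1/w)^{k-2}.$$
This proves the first sentence and gives $\gamma_w\le(w+1)\ln2$.

Replacing each vertex by a clique of $q$ twins multiplies the order by $q$ and the Grundy number by at least $q$. The treewidth becomes at most $q(w+1)-1$. Hence $\gamma_{w'}\ge\lfloor (w'+1)/(w+1)\rfloor\gamma_w$, so the limit exists and equals $\sup_w\gamma_w/(w+1)$.

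Finally, start with a triangle and repeat the following step. Cover the $n$ vertices by $\lceil n/2\rceil$ edges of the outer cycle, and add a common neighbor for the ends of each chosen edge. The graph stays outerplanar. The new vertices form an independent dominating set, so the Grundy number increases. This shows $\gamma_2\ge1/\log(3/2)$. ∎

**Lemma 2.5.** *Let $A$ have $a$ vertices, treewidth at most $w$, and $\Gamma(A)\ge g$. There is a support family of treewidth at most $w$ with $|V(F_j)|\le(1+ag)^{\lceil j/g\rceil}$. After preprocessing $A$, we can construct $F_j$ in time polynomial in this bound.*

*In particular, for $0<\theta<\gamma_w$ there is such a family with $|V(F_j)|=O(2^{j/\theta})$.*

*Proof.* By deleting vertices one at a time, find for each $i\in[g]$ an induced subgraph $A_i$ of Grundy number exactly $i$. Root it at a vertex that can receive color $i$. For $j=qg+i$, obtain $F_j$ by adding supports $1,\dots,qg$ to every vertex of $A_i$.

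Shifting a witness of $A_i$ up by $qg$ and coloring the supports gives the root color $j$. Conversely, in any witness the supports have colors at most $qg+1\le j$. By Lemma 2.3, a vertex $x$ of $A_i$ finds all colors strictly between $qg$ and $c(x)$ inside $A_i$. So the colors above $qg$ on $A_i$, decreased by $qg$, form a witness of $A_i$. Hence $\Gamma(F_j)=j$.

With $Y_q=1+\sum_{j\le qg}|V(F_j)|$ we have $Y_{q+1}\le(1+ag)Y_q$, which gives the size bound. For the last claim, fix $\theta'\in(\theta,\gamma_w)$ and choose a large $A$ with $g=\Gamma(A)\ge\theta'\log a$. Then $\log(1+ag)\le g/\theta$. ∎

## 3. From Formulas to Grundy Colorings

All our lower bounds use the construction of this section. A vertex of high color must see every low color, and we let each low color stand for one clause. A single vertex can then check many clauses, and independent signals can cross at it. We force the high colors along a spanning tree.

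**Definition 3.1.** A *$(K,M)$-layout* of a CNF formula $\psi$ on a graph $P$ places each clause on a vertex and each variable on an edge, so that:

1. the variables of a clause at $u$ lie on edges incident with $u$;
2. each vertex holds at most $K$ clauses, each edge holds at most $M$ variables, and at most four edges at any vertex hold variables;
3. each literal occurs at most twice.

The last condition can be obtained by *splitting*. Replace a variable with $j$ occurrences by $j$ copies on the same edge, and put a cycle of $j$ implications between these copies at one endpoint.

**Definition 3.2.** A *schedule of length $b$* is a rooted spanning tree with ranks $\rho(v)\in\{0,\dots,b\}$, such that the children of each vertex $v$ have distinct ranks smaller than $\rho(v)$.

Fix a $(K,M)$-layout of $\psi$ on $P$ with $K,M\ge1$, a schedule of $P$ of length $b$, and a support family. Set
$$\kappa=K+2,\qquad \mu=\lceil\sqrt M\rceil,\qquad k=\kappa+2(b+6\mu)+10 .$$

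**Lists and demands.** We first construct a multigraph $H$ with lists $L(e)\subseteq[\kappa]$ on its edges and demands $D(v)\subseteq[\kappa]$ on its vertices. A *supply* colors some edges from their lists so that every vertex $v$ is incident with all colors of $D(v)$.

1. Start with $P$, with empty lists. Number the clauses at each vertex $u$ by $3,4,\dots$, and let $D(u)$ be the set of these numbers.
2. For each edge $uv$ holding variables $x_1,\dots,x_m$, add a path $y_1y_1'\cdots y_my_m'$. Its vertices have demand $\{1,2\}$. Each edge $y_iy_i'$ has list $\{1,2\}$, and its other edges have empty lists.
3. The *ports* of $x_i$ are the four pairs $(y,\tau)\in\{y_i,y_i'\}\times\{1,2\}$. Assign the occurrences of $x_i$ to distinct ports, using $\tau=1$ for positive occurrences and $\tau=2$ for negative ones. If $(y,\tau)$ is assigned an occurrence in clause $j$ at $u'\in\{u,v\}$, add an edge $yu'$ with list $\{\tau,j\}$. If the port is unused, add an edge $yu$ with list $\{\tau\}$.

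**Lemma 3.3.** *The formula $\psi$ is satisfiable if and only if $H$ has a supply. Moreover, $H$ has a schedule of length $b+6\mu$.*

*Proof.* Given a satisfying assignment, color $y_iy_i'$ with $1$ if $x_i$ is true, and with $2$ otherwise. The port edges of true occurrences take their clause numbers. Every other port edge takes its color $\tau$. This is a supply.

Given a supply, make $x_i$ true exactly when $y_iy_i'$ has color $1$. Each clause receives its number from the edge of a port $(y,\tau)$ assigned to one of its literals. Then $y$ must receive $\tau$ from $y_iy_i'$, so this literal is true.

For the schedule, add $6\mu$ to all old ranks. Cut each new path into at most $\mu$ subpaths of at most $2\mu$ vertices. Attach each subpath to $P$ by a port edge of its first vertex. A vertex of $P$ gains at most $4\mu$ children, and we give them distinct ranks in $\{2\mu,\dots,6\mu-1\}$. Along each subpath, the ranks decrease by one. ∎

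Every edge with a non-empty list has an endpoint on a new path. Choose one such endpoint as its *owner*. A vertex owns at most three edges. From now on, $\rho$ refers to the schedule of $H$.

**The graph $G$.** The vertices of $H$ become vertices of $G$, called *clients*. We do not keep the edges of $H$. We add the following gadgets.

- **Servers.** For each edge $e=uv$ with a non-empty list, add a *server* $a_e$ adjacent to $u$ and $v$.
- **Backbone.** Add adjacent vertices $r,r'$. For each client $v$, add a vertex $\hat v$ adjacent to $v$ and to the parent of $v$ in the schedule. For the root of the schedule, use $r$ in place of the parent.
- **Guards.** Put $S(v)=[\kappa]\setminus D(v)$ for clients and $S(a_e)=[\kappa]\setminus L(e)$ for servers. For each client or server $z$, add a vertex $h_z$ and, for each $i\in S(z)$, a path $h_z\,q_{z,i}\,p_{z,i}\,z$. Join each client $v$ to $h_v$. Join $h_{a_e}$ to the owner of $e$ through a new vertex $g_e$.

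If we omit the servers and the edges $p_{z,i}z$, we obtain a tree $B$. Root it at $r$ and label it as follows.

| vertex | label $\nu$ |
|---|---|
| $p_{z,i}$, $q_{z,i}$ | $i$, $i+1$ |
| $h_z$ | $\kappa+3$ |
| $g_e$ | $\kappa+4$, $\kappa+5$ or $\kappa+6$, distinct for the same owner |
| client $v$ | $\kappa+7+2\rho(v)$ |
| $\hat v$ | $\nu(v)+1$ |
| $r'$, $r$ | $k-1$, $k$ |

The children of each $x\in B$ have distinct labels smaller than $\nu(x)$. Clients have labels at most $k-3$.

- **Supports.** Add to each $x\in B$ every support $j<\nu(x)$ that is not the label of a child of $x$, except that clients get no supports $j\le\kappa$. Add to each server $a_e$ the supports in $L(e)\setminus\{\max L(e)\}$.

We give the root of a support $j$ the label $j$.

**Lemma 3.4.** *We have $\Gamma(G)\le k$, with equality if and only if $H$ has a supply.*

*Proof.* Suppose that $H$ has a supply. Color $B$ by $\nu$, and give $a_e$ the color of $e$, if it has one. For each colored vertex $x$ and each of its supports $j<c(x)$, color that support so that its root gets $j$.

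This coloring is proper, because the color of a server avoids $S(a_e)$. A colored server sees each smaller color on a support or on a vertex $p_{a_e,i}$. A client $v$ sees $D(v)$ on servers and $S(v)$ on the vertices $p_{v,i}$. All other colors needed in $B$ appear on children and supports. We have a witness with $c(r)=k$.

For the converse, call a vertex of $B$ *plain* if it is neither a client nor a vertex $p_{z,i}$. The following bounds hold in every witness $c$.

- Servers and vertices $p_{z,i}$ have degree at most $\kappa+1$, so their colors are at most $\kappa+2$.
- A plain vertex $x\ne r$ has degree $\nu(x)$, so its color is at most $\nu(x)+1$. The vertex $r$ has degree $k-1$.
- All supports have index at most $k-2$, so their colors are at most $k-1$.
- Among the neighbors of a client $v$, only $\hat v$ can have a color above $\nu(v)$. Hence $c(v)\le\nu(v)+2\le k-1$.

Thus $\Gamma(G)\le k$, and only $r$ or $r'$ can have color $k$. If $c(r')=k$, then Lemma 2.3 forces $c(r)=k-1$. The other neighbors of each of $r,r'$ then carry exactly the colors $[k-2]$, so we may exchange the colors of $r$ and $r'$. We therefore assume $c(r)=k$.

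We show that $c=\nu$ on $B$, by induction from the root. Suppose that $c(x)=\nu(x)$, that the parent of $x$ (if any) has a larger color, and that $x$ has children. Every child or support root $y$ of $x$ with $c(y)<c(x)$ satisfies $c(y)\le\nu(y)$:

- for a support root, this is Lemma 2.3;
- a plain child has $\nu(y)$ neighbors, one of which has a larger color;
- any other child has $\nu(y)=\nu(x)-1$.

Let $j_0=\kappa+3$ if $x$ is a client, and $j_0=1$ otherwise. The vertex $x$ can see the colors $j_0,\dots,\nu(x)-1$ only on its children and support roots, whose labels are distinct. Going through these colors in decreasing order, color $j$ must lie on the one labeled $j$. All children have labels at least $j_0$, which completes the induction.

Now consider a colored server $a_e$. Its color avoids $S(a_e)$. It cannot exceed $\max L(e)$, since the server would then need a neighbor of that color, and no client, guard or support can provide one. So $c(a_e)\in L(e)$.

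Finally, a client $v$ has exactly $\nu(v)-1-\kappa$ children and support roots. They are all needed for the colors $\kappa+1,\dots,\nu(v)-1$. The vertices $p_{v,i}$ have colors outside $D(v)$. Hence $v$ sees all of $D(v)$ on servers, and the colors of the servers form a supply. ∎

**Proposition 3.5.** *We have $k=K+O(b+\sqrt M)$ and $\Gamma(G)\le k$, with equality if and only if $\psi$ is satisfiable. Moreover:*

1. *$|V(G)|=O(|V(P)|Mk^2)\cdot\max_{j<k}|V(F_j)|$.*
2. *If $P$ and the supports have treewidth at most $w$, where $w\ge3$, then so does $G$.*
3. *With binomial supports, $G$ is bipartite, and it is planar if $P$ is planar. Also $\mathrm{pw}(G)\le \mathrm{pw}(P)+O(\log|V(G)|)$.*

*Proof.* The first sentence follows from Lemmas 3.3 and 3.4. There are $O(|V(P)|Mk)$ vertices outside the supports, and each has fewer than $k$ supports. This proves (1).

Up to parallel edges, $H$ arises by gluing onto edges $uv$ of $P$ subgraphs of the join of $uv$ with a path. This join is planar and has treewidth at most three. Apart from its supports, $G$ arises from $H$ by deleting, duplicating and subdividing edges and by adding pendant vertices. The supports are attached by bridges. This proves (2) and planarity.

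For bipartiteness, put $r$, the clients and the vertices $h_{a_e}$ on one side. Put $r'$, the servers and the vertices $\hat v,h_v,g_e$ on the other. Each guard path has length three and joins opposite sides, and the supports are trees.

With binomial supports, each component of $G-V(P)$ has treewidth at most three, and hence pathwidth $O(\log|V(G)|)$. Its neighborhood lies within a vertex or an edge of $P$. We can therefore insert its path decomposition at a bag of $P$ containing that neighborhood, adding this bag to all inserted bags. ∎

## 4. XALP-Completeness for Treewidth

We begin with the upper bounds, which are variants of the dynamic program of [15].

**Lemma 4.1.** *Let $G$ be given with a tree decomposition of width $w$, and let $k\ge2$. The question whether $\Gamma(G)\ge k$*

1. *can be decided in time $2^{(w+1)k}k^{O(w)}n$;*
2. *reduces in polynomial time to Binary CSP of treewidth $O(w\lceil k/\log n\rceil)$;*
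3. *is in XALP with parameter $w$.*

*Proof.* By Lemma 2.4 we may assume $k=O(w\log n)$. Use a nice decomposition with introduce-edge nodes and an empty root bag. Consider a map $c:V(G)\to\{0,\dots,k\}$, where $0$ means uncolored. For a vertex $v$ in the bag of a node $z$, let $S_{z,v}\subseteq[k]$ be the set of colors that $v$ sees along the edges introduced in the subtree of $z$.

These sets start empty, gain at most one color when an edge is introduced, and are united at join nodes. We check properness when an edge is introduced. We check that $v$ has seen $[c(v)-1]$ when it is forgotten. One more bit per node records whether a forgotten vertex has color $k$.

For (1), tabulate the feasible tuples of sets for each coloring of the bag and each value of the bit. A tuple is a subset of a universe of size at most $(w+1)k$. A join is a covering product, computable in time $2^{(w+1)k}(wk)^{O(1)}$ by fast zeta and Möbius transforms [4].

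For (2), cut each $S_{z,v}$ into words of $\lceil\log n\rceil$ bits. Take these words, the colors and the extra bits as variables. The rules above become constraints of arity at most three on domains of polynomial size. The variables of a node and of its children form a bag of the required size. Replace each ternary constraint by a new variable ranging over its allowed triples.

For (3), traverse the given decomposition depth first. Keep on the work tape a guessed color and the set of colors seen so far for each vertex of the current bag. When descending, push the data of the vertices that leave the bag, and restore them on return. Check edges in each bag, and check a vertex when the traversal returns from its highest bag. Accept if all checks succeed and color $k$ was used. This takes polynomial time and work space $O(w^2\log n)$. ∎

For hardness we need a short schedule, because the supports have size exponential in $k$. We obtain it from a shallow decomposition. The following lemma is standard (compare [9]).

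**Lemma 4.2.** *Consider a decomposition of width $t$ whose tree has $m$ nodes and maximum degree three. In logarithmic space we can compute a rooted decomposition on the same nodes, of height $O(\log m)$, with at most three children per node. Each new bag contains the old bag of its node and has size at most $4(t+1)$.*

*Proof.* We recursively split subtrees $C$ with at most three leaving edges, starting with the whole tree. If at most two edges leave $C$, let $z$ be a centroid of $C$. Otherwise let $z$ be the median of their three endpoints in $C$. Make $z$ the parent of the nodes chosen in the components of $C-z$. Its new bag is the union of the old bags of $z$ and of the outside neighbors of $C$.

A centroid step leaves components with at most three leaving edges, and a median step leaves components with at most two. So sizes halve at least every second level. The sets $\{z\}\cup N(C)$ form a tree decomposition of the old tree, and substituting the old bags gives a decomposition of the graph. A subtree $C$ is specified by its leaving edges, and finding $z$ needs only reachability and counting in a tree. Logarithmic space therefore suffices. ∎

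**Lemma 4.3.** *Given a Binary CSP instance of size $n$ and width $t$, and an integer $s\ge1$, we can construct in space $f(s,t)+O(\log n)$:*

- *a planar graph $P$ on $s^2n^{O(1)}$ vertices, with a tree decomposition of width less than $16s$ and a schedule of length $O(s^2+\log n)$;*
- *an equisatisfiable formula with a $(K,M)$-layout on $P$, where $K,M=O((1+t/s)\log n)$.*

*Proof.* We lay out a depth-first traversal of the decomposition on a grid, and represent the stack by nested arcs.

**Preparation.** Encode values by $\lambda=\lceil\log n\rceil$ bits. The instance becomes a list of polynomially many clauses, each forbidding one assignment to the bits of one or two variables in a common bag. Replace nodes by paths of copies, so that the tree has maximum degree three and each clause has its own node. Apply Lemma 4.2, and write $X_z$ for the resulting bags and $h=O(\log n)$ for the height.

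Assign each variable one of $R=4(t+1)$ *registers*, so that the variables in a bag get distinct registers. We do this greedily from the root. To compute the assignment at a node, walk down from the root, remembering only the map from positions in the current bag to registers. Divide the registers into $s$ *rows*. Each row holds at most $\ell=\lceil R/s\rceil\lambda$ bits.

**The graph.** For a node $z$ with children $z_1,\dots,z_j$, define the sequence
$$\Sigma(z)=\mathrm{save}(z,1),\dots,\mathrm{save}(z,s),\ \mathrm{test}(z),\ \Sigma(z_1),\dots,\Sigma(z_j),\ \mathrm{load}(z,s),\dots,\mathrm{load}(z,1).$$
Take a grid with $s$ rows whose columns are $\Sigma(\text{root})$, with an idle column added at each end. Join the top vertices of $\mathrm{save}(z,i)$ and $\mathrm{load}(z,i)$ by an *arc*. Whenever $z'$ is a child of $z$, join the bottom vertices of $\mathrm{test}(z)$ and $\mathrm{test}(z')$ by a *link*. This is $P$.

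Arcs are nested or disjoint, so they can be drawn above the grid. The test columns appear in preorder, so the links can be drawn below it. Hence $P$ is planar.

**The formula.** Each horizontal edge holds a word of Boolean variables, which represents the registers of its row. At each vertex of a non-idle column we require the left and right words to be equal, with two exceptions.

- In row $i$ of $\mathrm{save}(z,i)$, we require equality only on the registers of variables that $X_z$ shares with its parent bag.
- In row $i$ of $\mathrm{load}(z,i)$, we instead require the right word to equal the left word in row $i$ of $\mathrm{save}(z,i)$. To enforce this, put a word on each edge of the path up the save column, along the arc and down the load column. Equate consecutive words at their common vertex.

If $z$ has a clause, write it as $C_1\vee\dots\vee C_s$, where $C_i$ contains the literals stored in row $i$. In row $i$ of $\mathrm{test}(z)$, place
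$$\neg\xi_{i-1}\vee C_i\vee\xi_i, \tag{1}$$
where $C_i$ reads the left word. Here $\xi_i$ is a new variable on the edge between rows $i$ and $i+1$, and the literals $\neg\xi_0,\xi_s$ are omitted. These clauses can be satisfied exactly when some $C_i$ is true.

The clauses at each vertex have total length $O(\ell)$. Splitting all variables gives a layout with $K,M=O(\ell)$.

**Correctness.** In a satisfying assignment, the load columns ensure that the registers have the same contents before and after $\Sigma(z)$. So the sequence of every child of $z$ starts with the contents at $\mathrm{test}(z)$. A variable shared by two adjacent bags therefore has the same value at their test columns. These values define one assignment, and it satisfies every clause. Conversely, given a solution of the CSP, let the save columns of $z$ write the values of $X_z$ into their registers.

**Treewidth.** Let $Q_z$ be the set of vertices in the save, test and load columns of $z$, with the idle columns assigned to the root. Let $Y_z$ consist of the columns $\mathrm{save}(z,1)$, $\mathrm{test}(z)$, $\mathrm{load}(z,s)$ and $\mathrm{load}(z,1)$.

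The bags $Y_z\cup Y_{z_1}\cup\dots\cup Y_{z_j}$, arranged along the tree, have size at most $16s$ and cover all edges between different sets $Q_z$. Attach to the bag of $z$ a path of bags covering $Q_z$. Each consists of $Y_z$, the top row of $Q_z$, and two successive columns of $Q_z$, and so has size at most $11s$.

**Schedule.** Each $Q_z$ is connected and has at most $\omega=s(2s+3)$ vertices. Root a spanning tree of it at the bottom vertex of $\mathrm{test}(z)$, and connect these trees by the links. Give this root the rank $\omega+3(h-\mathrm{depth}(z))+j$, where $j\in\{0,1,2\}$ is the index of $z$ among its siblings. Give the other vertices of $Q_z$ distinct ranks below $\omega$, decreasing away from the root. ∎

We can now prove our main theorem.

**Theorem 4.4.** *Grundy Coloring parameterized by treewidth is XALP-complete, even on planar bipartite graphs.*

*Proof.* Membership is Lemma 4.1(3). For hardness, apply Lemma 4.3 with $s=t+1$, and then Proposition 3.5 with binomial supports. We obtain an equivalent instance on a planar bipartite graph of treewidth $O(t)$, with $k=O(t^2+\log n)$ and $2^{O(t^2)}n^{O(1)}$ vertices.

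The gadgets of Section 3 and their tree decompositions are given by explicit local rules, and a vertex inside a support is specified by $k$ bits. So the graph and its decomposition can be written in space $f(t)+O(\log n)$. ∎

Smaller supports let the same reduction use less treewidth.

**Corollary 4.5.** *The following are equivalent, where $f$ may differ between the statements.*

1. *Grundy Coloring can be solved in time $f(w)n^{o(w^2)}$ for treewidth $w$.*
2. *It can be solved in time $f(w)n^{o(w)}$ on planar bipartite graphs of treewidth $w$.*
3. *Binary CSP can be solved in time $f(t)n^{o(t)}$ for treewidth $t$.*

*Proof.* Statement (3) implies (1) and (2) by Lemmas 2.4 and 4.1(2). The reduction of Theorem 4.4 shows that (2) implies (3).

Assume (1), and apply Lemma 4.3 with $s=\lceil\sqrt{t+1}\rceil$. Then $k=O(s\log n+s^2)$. Let $A$ be $T_s$ with each vertex replaced by a clique of $s$ twins. It has $s2^{s-1}$ vertices, treewidth less than $2s$, and Grundy number at least $s^2$. Lemma 2.5 gives supports of size
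$$2^{O(s)\lceil k/s^2\rceil}=2^{O(s)}n^{O(1)}.$$
Proposition 3.5 now yields an equivalent instance of size $2^{O(s)}n^{O(1)}$ and treewidth $O(\sqrt t)$. This proves (3). ∎

## 5. The Optimal Exponent

The reduction of Section 4 loses constant factors in both the treewidth and the number of colors. We now remove these losses, starting from the following hypothesis. Recall that the primal graph of a CNF formula joins two variables when they share a clause.

**Hypothesis 5.1.** For every $\delta>0$ there is an integer $d\ge1$ for which the following problem has no $O(2^{(1-\delta)N})$-time algorithm. The input is a CNF formula with at most $N^d$ variables and clauses, together with a path decomposition of its primal graph with bags of size at most $N$. The task is to decide satisfiability.

This is the primal pathwidth SETH [11], strengthened by requiring hard instances of polynomial length. It holds if exhaustive search has the optimal base for CNF formulas of unbounded clause width and polynomial size, since a single bag suffices for them.

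It also follows from the weaker assumption that exhaustive search has the optimal base for polynomial-size Boolean formulas. Indeed, introduce a variable for each gate of a fan-in-two formula on $N$ inputs. The gate variables induce a graph of treewidth at most two, so the resulting CNF formula has pathwidth $N+O(\log N)$. To our knowledge, none of these assumptions has been refuted; see [10, 12] for the status of related ones.

**Lemma 5.2.** *Fix integers $d,\beta\ge1$, and put $h=2d+2$ and $\beta'=\beta+\lceil\log(\beta+1)\rceil$. Given $s\ge1$ and an instance from Hypothesis 5.1 with $N$ large, we can construct in polynomial time:*

- *a planar graph $P$ of pathwidth at most $s+h$, with a schedule of length $O(s+\sqrt N)$;*
- *an equisatisfiable formula with a $(K,M)$-layout on $P$, where $K,M\le\frac{\beta'}{\beta}\cdot\frac Ns+O(1)$.*

*The implied constants depend only on $d$ and $\beta$.*

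*Proof.* Assign the variables to $N$ one-bit registers, distinct within each bag. Sweeping the decomposition gives a sequence of steps. We *reset* a register to an arbitrary value when its next variable is introduced. We *test* each clause at a bag containing its variables.

Group the registers into blocks of $\beta$, padding the last block, and distribute the blocks evenly over $s$ rows. Also reset every register at the very beginning and at the very end. There are at most $N^{d+1}-2$ steps in total.

**The formula.** Copying a bit takes two clauses, and we can afford only about one. We therefore store each block in the Berger code [3]: its $\beta$ bits are followed by the binary representation of their number of zeros. No codeword is bitwise smaller than another, because increasing the data decreases the number of zeros.

Take a grid with $s$ rows, one column per step, and an idle column at each end. Each horizontal edge holds $\beta'$ variables for every block of its row. At each vertex of a non-idle column, treat each block of the row as follows.

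- If the column resets a register of this block, require that its left and right words are codewords whose data agree outside that register. This takes $O(1)$ clauses.
- Otherwise, add the clause $\neg x\vee x'$ for each left bit $x$ and the corresponding right bit $x'$.

In a test column, add the clauses (1) as well.

Between two consecutive resets in a block, its word increases bitwise from a codeword to a codeword. So the word is constant there. Hence a register changes only when it is reset, and the new formula is satisfiable exactly when the original one is.

Each edge holds $O(1)$ variables that occur in reset constraints, each with $O(1)$ occurrences. Split these variables. Every other literal occurs in at most one implication and at most one test clause. This gives the claimed layout.

**The graph.** Let $\alpha=\lceil\sqrt N\rceil$. Below the grid, add an ordered tree with at most $\alpha$ children per node. Its leaves, all at depth $h$, are the bottom vertices of the columns in order. This is possible because $\alpha^h\ge N^{d+1}$. The resulting graph $P$ is planar.

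This tree and the columns form a spanning tree of $P$. Give a tree node at height $i$ the rank $s+i\alpha+j$, where $j\in\{0,\dots,\alpha-1\}$ is its index among its siblings. Give the remaining vertices of each column ranks below $s$, decreasing upward. This is the required schedule.

Finally, list the grid vertices column by column. For each vertex $v$, form a bag containing $v$, the next $s$ vertices in the list (as far as they exist), and the $h$ proper ancestors of the bottom vertex of the column of $v$. These bags form a path decomposition of width at most $s+h$. ∎

**Theorem 5.3.** *For every fixed $w$, the Grundy number of a graph of treewidth at most $w$ can be computed in time $O(n^{(w+1)\gamma_w+2})$. This exponent is $(\gamma+o(1))w^2$ as $w\to\infty$.*

*Under Hypothesis 5.1, the following hold for every $\varepsilon\in(0,1)$.*

1. *For every sufficiently large fixed $w$, there is no $O(n^{(1-\varepsilon)\gamma w^2})$-time algorithm.*
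2. *There is no $f(w)\,2^{(1-\varepsilon)w\Gamma}n^{O(1)}$-time algorithm, even on planar bipartite graphs.*
3. *There is no $2^{o(\mathrm{pw}^2)}n^{O(1)}$-time algorithm, even on planar bipartite graphs.*

*Proof.* For the upper bound, run the algorithm of Lemma 4.1(1) for $k=2,3,\dots$ until it rejects, and use $\Gamma\le(\gamma_w+o(1))\log n$.

For the lower bounds, take $d$ from the hypothesis for $\delta=\varepsilon/2$. Choose $\beta$ so that $(1-\varepsilon)\beta'/\beta<1-\delta$. Lemma 5.2 and Proposition 3.5 turn a formula into an equivalent instance $(G,k)$ with
$$\Gamma(G)\le k\le\frac{\beta'}{\beta}\cdot\frac Ns+O(s+\sqrt N).$$

(1) Set $s=w-h$, and use the supports of Lemma 2.5 with $\theta=\gamma_w-1$. Then $G$ has treewidth at most $w$, and its order satisfies $\log n\le k/\theta+O(\log N)$. The logarithm of the supposed running time is at most
$$(1-\varepsilon)\frac{\beta'}{\beta}\cdot\frac{\gamma w^2}{(w-h)(\gamma_w-1)}\cdot N+O(\sqrt N).$$
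The middle fraction tends to $1$ as $w$ grows. Constructing $G$ takes time $2^{O(k/\theta)}N^{O(1)}$, with an absolute constant in the first exponent. For every sufficiently large fixed $w$, the total time is therefore $O(2^{(1-\delta)N})$, a contradiction.

(2) Again set $s=w-h$, but use binomial supports. Then $G$ is planar and bipartite, and $n\le2^kN^{O(1)}$. If the polynomial factor of the algorithm is $n^C$, the logarithm of its running time is at most
$$\frac{\beta'}{\beta}\cdot\frac{(1-\varepsilon)w+C}{w-h}\cdot N+O(\sqrt N).$$
For a large fixed $w$ we reach the same contradiction.

(3) Set $s=\lceil\sqrt N\rceil$ and use binomial supports. Then $k=O(\sqrt N)$ and $n=2^{O(\sqrt N)}$. Proposition 3.5(3) gives $\mathrm{pw}(G)=O(\sqrt N)$. The algorithm would decide the formula in time $2^{o(N)}$. ∎

## 6. Conclusions

Passing from pathwidth to treewidth takes Grundy Coloring from FPT to XALP-complete, already on planar bipartite graphs. Under Hypothesis 5.1, dynamic programming also achieves the best leading constant in the exponent.

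Two points remain open. First, we know $\gamma$ only within the bounds of Lemma 2.4. Finding its value is now a purely extremal question about the smallest graphs of given treewidth and Grundy number. Second, we do not know whether Theorem 5.3 holds under the primal pathwidth SETH with no restriction on length. Our proof needs the restriction so that a tree of constant height can reach all columns. It would also be interesting to know whether the Grundy number has an FPT approximation scheme parameterized by treewidth.
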